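\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\eps}{\varepsilon}
\newcommand{\diver}{\operatorname{div}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{exe}[theorem]{Example}
\numberwithin{equation}{section}

\title[A short proof of nonexistence for parabolic inequalities]
{A short proof of nonexistence for parabolic differential inequalities
with a potential on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Parabolic inequalities on manifolds; weighted volume growth;
test functions}
\subjclass[2020]{35K59; 35K92; 35R01; 53C20}

\begin{document}

\begin{abstract}
Mastrolia, Monticelli and Punzo proved that a quasilinear parabolic inequality
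with a potential on a complete Riemannian manifold has no nontrivial nonnegative
weak solution, under either of two weighted volume conditions. We obtain both
theorems from one test function and one H\"older estimate, applied twice. The
argument needs a single hypothesis, which is strictly weaker than each of theirs.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the problem
\begin{equation}\label{Eq}
\begin{cases}
\partial_t u-\diver\left(|\nabla u|^{p-2}\nabla u\right)\ge V(x,t)\,u^q
 &\text{in } M\times(0,\infty),\\
u=u_0&\text{in } M\times\{0\},
\end{cases}
\end{equation}
on a complete, connected, noncompact Riemannian manifold $M$ with volume measure
$\mu$. We write $S:=M\times[0,\infty)$ and assume throughout that
\[
p>1,\qquad q>\max\{1,p-1\},\qquad V\in L^1_{loc}(S),\quad V>0\ \text{a.e.},
\qquad 0\le u_0\in L^1_{loc}(M).
\]
We ask when $u=0$ is the only nonnegative weak solution
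(see Definition \ref{def1}).

For $M=\mathbb R^m$, $V\equiv1$ and $p=2$, the question goes back to Fujita
\cite{Fujita}, who found the threshold $q=1+\frac2m$. For general $p$,
nonexistence holds when $q\le p-1+\frac pm$; see Mitidieri and Pohozaev
\cite{MP}. Q.~S.~Zhang \cite{Zhang} extended Fujita's theorem to manifolds,
under assumptions on the volume of balls and on the volume density.

For elliptic inequalities, Grigor'yan and Kondratiev \cite{GK} and Grigor'yan
and Sun \cite{GS} showed that volume growth alone is enough, and \cite{GS}
reached the sharp logarithmic factor. Building on these works and on \cite{MMP1},
Mastrolia, Monticelli and Punzo \cite{MMP} proved two nonexistence theorems for
\eqref{Eq}, under the conditions \textbf{HP1} and \textbf{HP2} recalled below.
Their scheme of proof was carried over to more general diffusions by von
Criegern, Grillo and Monticelli \cite{CGM}, and to the $(p,q)$-Laplacian by Zhao
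\cite{Zhao}.

For $V\equiv1$, Qin and Sun \cite{QS} recently proved nonexistence whenever
$\int^\infty R^{p-1}\mu(B_R)^{-(q-p+1)}\,dR=\infty$, where $B_R$ denotes a
geodesic ball. That criterion allows iterated logarithms and is not recovered
here. Its proof uses two test functions and a fixed negative power of $u$. For a
general potential, a fixed power would lose the factor $R^{C_0\eps}$ that appears
in the hypotheses below.

\subsection{Main results}
Let $r(x)$ be the distance from a fixed point $x_0\in M$, and let
$B_R:=\{r<R\}$. Given $\theta_1,\theta_2\ge1$, put
\[
\rho(x,t):=\big(r(x)^{\theta_2}+t^{\theta_1}\big)^{1/\theta_2},\qquad
E_R:=\{(x,t)\in S:\rho\le R\},\qquad
D_R:=E_{2^{1/\theta_2}R}\setminus E_R .
\]
The index $i=1$ will refer to the time derivative and $i=2$ to the diffusion.
Their degrees of homogeneity, and the associated dual exponents, are
\[
\gamma_1:=1,\qquad\gamma_2:=p-1,\qquad
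\kappa_i:=\frac{q}{q-\gamma_i}>1 .
\]
Finally, set
\begin{align*}
\mathcal I_1(R,\eps)&:=\iint_{D_R}t^{(\theta_1-1)(\kappa_1-\eps)}\,
 V^{1-\kappa_1+\eps}\,d\mu dt,\\
\mathcal I_2(R,\eps)&:=\iint_{D_R}r(x)^{(\theta_2-1)p(\kappa_2-\eps)}\,
 V^{1-\kappa_2+\eps}\,d\mu dt .
\end{align*}

\medskip
\noindent\textbf{HP.} There are $\theta_1,\theta_2\ge1$ and
$C,C_0,R_0,\eps_0>0$ such that, whenever $R>R_0$ and $0<\eps<\eps_0$,
\begin{equation}\label{hp}
\mathcal I_1(R,\eps)\le CR^{\theta_2\kappa_1+C_0\eps}(\log R)^{\kappa_1-1},
\qquad
\mathcal I_2(R,\eps)\le CR^{p\theta_2\kappa_2+C_0\eps}(\log R)^{\kappa_2-1}.
\end{equation}

\medskip
We may and do assume $R_0\ge e$ and $\eps_0\le1$. The exponents called
$\bar s_1,\bar s_2,\bar s_3,\bar s_4$ in \cite{MMP} are
$\theta_2\kappa_1$, $\kappa_1-1$, $p\theta_2\kappa_2$, $\kappa_2-1$, and the two
hypotheses of that paper read as follows.
\begin{itemize}
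\item[\textbf{HP1.}] The bounds \eqref{hp} hold with the two powers of $\log R$
replaced by strictly smaller nonnegative ones.
\item[\textbf{HP2.}] The bounds \eqref{hp} hold, and they also hold with
$\mathcal I_i(R,-\eps)$ in place of $\mathcal I_i(R,\eps)$ for $i=1,2$, the
right-hand sides being unchanged.
\end{itemize}
Each of them implies \textbf{HP}. The following statement therefore contains both
main theorems of \cite{MMP} (Theorems 1.2 and 1.3 in the arXiv version).

\begin{theorem}\label{thm1}
If \textbf{HP} holds, then every nonnegative weak solution of \eqref{Eq}
vanishes a.e.\ in $S$.
\end{theorem}

The bound on $\mathcal I_1(R,-\eps)$ is already dropped in \cite{Zhao}, where
this improvement is credited to \cite{CGM}. The bound on $\mathcal I_2(R,-\eps)$
is still assumed in \cite{Zhao}.

Several ingredients of our proof are known. The test function $u^{-a}\varphi^s$
is that of \cite{MP}. The choice $a=1/\log R$, and the plan of showing that the
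integral of $Vu^q$ is first finite and then zero, come from \cite{GK,GS} and are
used in \cite{MMP}. The logarithmic cut-off is classical in capacity estimates.
For averages of dyadic cut-offs, which are its discrete counterpart, see
\cite{WX,SXX}.

What changes is the treatment of the critical logarithmic powers. In
\cite{MMP,Zhao}, the terms $u^{\gamma_i-a}$ produced by the first test are
absorbed at once by Young's inequality. The critical case then calls for a second
test function, $\varphi^s$, and for an estimate of $\nabla u$. This creates the
power $u^{(p-1)(1+a)}$, whose dual exponent lies above $\kappa_2$, and so requires
a bound on $\mathcal I_2(R,-\eps)$.

We keep the terms $u^{\gamma_i-a}$ instead. H\"older's inequality compares them
with $u^{q-a}$ and also with $u^q$, and \emph{in both cases the dual exponent lies
just below $\kappa_i$}. The first comparison shows that the integral of $Vu^q$ is
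finite, and the second that it is zero. No second test function, gradient
estimate or distinction between \textbf{HP1} and \textbf{HP2} is needed. Since
our cut-off has compact support, the auxiliary truncation and limit of \cite{MMP}
disappear as well.

\subsection{Applications}
For potentials bounded below by a product, Theorem \ref{thm1} gives the following.

\begin{cor}\label{cor1}
Let $V(x,t)\ge f(t)h(x)$ a.e., where $0<f\le C(1+t)^\alpha$ and
$0<h\le C(1+r)^\beta$. Suppose that for large $R$ and $T$
\begin{align*}
\int_{B_R}h^{1-\kappa_1}d\mu&\le CR^{\sigma_1}(\log R)^{\delta_1},&
\int_0^Tf^{1-\kappa_1}dt&\le CT^{\sigma_2}(\log T)^{\delta_2},\\
\int_{B_R}h^{1-\kappa_2}d\mu&\le CR^{\sigma_3}(\log R)^{\delta_3},&
\int_0^Tf^{1-\kappa_2}dt&\le CT^{\sigma_4}(\log T)^{\delta_4},
\end{align*}
with $\alpha,\beta,\sigma_j,\delta_j\ge0$. Suppose also that
\begin{itemize}
\item[i)] $\delta_1+\delta_2\le\kappa_1-1$ and $\delta_3+\delta_4\le\kappa_2-1$;
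\item[ii)] $\sigma_1+\theta\sigma_2\le\theta\kappa_1$ and
$\sigma_3+\theta\sigma_4\le p\kappa_2$ for some $\theta>0$.
\end{itemize}
Then \textbf{HP} holds, and hence every nonnegative weak solution of \eqref{Eq}
vanishes a.e.
\end{cor}

This merges Corollaries 1.5 and 1.6 of \cite{MMP}, whose conditions on the
$\sigma_j$ serve to produce such a $\theta$. There, equality in i) is allowed only
if $f$ and $h$ also have polynomial lower bounds. For $M=\mathbb R^m$ and
$V\equiv1$, the choice $\theta=m(q-1)$ gives back the range
$q\le p-1+\frac pm$.

Section \ref{sec2} contains two lemmas, from which Theorem \ref{thm1} is deduced
in Section \ref{sec3}. In Section \ref{sec4} we prove Corollary \ref{cor1} and
give a potential that satisfies \textbf{HP} but neither \textbf{HP1} nor
\textbf{HP2}.

\section{Auxiliary results}\label{sec2}

Let $d\nu:=V\,d\mu dt$. Solutions are understood in the same sense as in
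\cite{MMP}.

\begin{defi}\label{def1}
A function $0\le u\in W^{1,p}_{loc}(S)\cap L^q_{loc}(S,\nu)$ is a \emph{weak
solution} of \eqref{Eq} if
\begin{equation}\label{weak}
\int_S u^q\psi\,d\nu\le
\iint_S\Big(|\nabla u|^{p-2}\langle\nabla u,\nabla\psi\rangle
-u\,\partial_t\psi\Big)d\mu dt-\int_Mu_0\,\psi(x,0)\,d\mu
\end{equation}
for all compactly supported $\psi\in W^{1,p}(S)$ with $\psi\ge0$.
\end{defi}

The first lemma is the standard estimate obtained by testing with a negative
power of $u$. It is the only place where \eqref{weak} is used.

\begin{lemma}\label{lem1}
Let $u$ be a weak solution, $s>p$ and $0<a\le\frac12\min\{1,p-1\}$. Let
$\varphi:S\to[0,1]$ be Lipschitz with compact support, and set
\begin{equation}\label{g}
g_1:=\frac{|\partial_t\varphi|}{V},\qquad
g_2:=\frac{a^{1-p}|\nabla\varphi|^p}{V}.
\end{equation}
Then
\begin{equation}\label{cacc}
\int_Su^{q-a}\varphi^s\,d\nu\le
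2s^p\sum_{i=1}^2\int_Su^{\gamma_i-a}\varphi^{s-p}g_i\,d\nu<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Let $0<\eta\le1$ and $v:=u+\eta$. By the chain and product rules,
$\psi:=v^{-a}\varphi^s$ is admissible in \eqref{weak}. The term containing $u_0$
is nonpositive, and we discard it.

For the diffusion term, put $A:=\varphi|\nabla u|$ and
$B:=sv|\nabla\varphi|/a$. Since $A^{p-1}B\le A^p+B^p$,
\[
|\nabla u|^{p-2}\langle\nabla u,\nabla\psi\rangle
\le a\,v^{-1-a}\varphi^{s-p}\big(A^{p-1}B-A^p\big)
\le s^pa^{1-p}\,v^{p-1-a}\varphi^{s-p}|\nabla\varphi|^p .
\]

For the time term, define for $z\ge0$
\[
H(z):=\int_0^z(y+\eta)^{-a}dy\le2z^{1-a},\qquad
G(z):=H(z)-z(z+\eta)^{-a}\ge0 .
\]
The derivative $G'(z)=az(z+\eta)^{-1-a}$ is bounded, so
$G(u)\varphi^s\in W^{1,p}(S)$, and
\[
-u\,\partial_t\psi=\partial_t\big(G(u)\varphi^s\big)-H(u)\,\partial_t(\varphi^s).
\]
The function $G(u)\varphi^s$ is nonnegative with compact support. The integral
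over $S$ of its time derivative is minus the integral of its trace at $t=0$, and
is thus nonpositive. Hence
\[
\int_Su^qv^{-a}\varphi^s\,d\nu\le
2s\int_Su^{1-a}\varphi^{s-1}g_1\,d\nu
+s^p\int_Sv^{p-1-a}\varphi^{s-p}g_2\,d\nu .
\]
Both integrals on the right are finite, because $g_iV$ is bounded with compact
support and $u\in L^p_{loc}(S)$. Let $\eta\downarrow0$, using monotone convergence
on the left and dominated convergence on the right. Since
$\varphi^{s-1}\le\varphi^{s-p}$ and $s\le s^p$, we obtain \eqref{cacc}.
\end{proof}

The second lemma is the only place where \textbf{HP} is used. For $R>R_0$ we
choose
\begin{equation}\label{cutoff}
a:=\frac1{\log R},\qquad
\varphi:=\begin{cases}
1&\text{in }E_R,\\
2-a\log\rho&\text{in }E_{R^2}\setminus E_R,\\
0&\text{in }S\setminus E_{R^2}.
\end{cases}
\end{equation}
As $\theta_1,\theta_2\ge1$ and $M$ is complete, $\varphi:S\to[0,1]$ is Lipschitz
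with compact support. The functions $g_1,g_2$ given by \eqref{g} vanish a.e.\
outside $E_{R^2}\setminus E_R$. From now on, $C$ stands for positive constants
that do not depend on $R$ or $\eps$.

\begin{lemma}\label{lem2}
Assume \textbf{HP}, and let $a,\varphi$ be as in \eqref{cutoff}. With
$C_1:=1+2(p\theta_2+C_0)$, we have
\[
\int_Sg_i^{\kappa_i-\eps}\,d\nu\le CR^{C_1\eps}
\qquad\text{for }i=1,2,\quad R>R_0,\quad 0<\eps<\eps_0 .
\]
\end{lemma}

\begin{proof}
Let $R\le T\le R^2$. In $D_T$ we have $\rho>T$, and $|\nabla r|\le1$ a.e., so
\[
g_1\le\frac{\theta_1\,a\,t^{\theta_1-1}}{T^{\theta_2}\,V},\qquad
g_2\le\frac{a\,r^{(\theta_2-1)p}}{T^{p\theta_2}\,V}
\qquad\text{a.e. in }D_T .
\]
By \eqref{hp}, and since $\log T\le2/a$,
\[
\int_{D_T}g_i^{\kappa_i-\eps}\,d\nu
\le Ca^{\kappa_i-\eps}\,T^{(p\theta_2+C_0)\eps}(\log T)^{\kappa_i-1}
\le Ca^{1-\eps}R^{2(p\theta_2+C_0)\eps}.
\]
The sets $D_T$ with $T=2^{j/\theta_2}R$, for integers
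$0\le j\le\theta_2\log_2R$, cover $E_{R^2}\setminus E_R$, and there are at most
$C/a$ of them. Summing over $j$ and using
$a^{-\eps}=(\log R)^\eps\le R^\eps$ gives the claim.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

\begin{proof}[Proof of Theorem \ref{thm1}]
Fix
\[
\lambda:=\frac{\max\{\gamma_1,\gamma_2\}}q<1,\qquad s:=\frac p{1-\lambda},
\qquad\text{so that}\quad s-p=\lambda s .
\]
For $R$ large, take $a$ and $\varphi$ as in \eqref{cutoff}, and let
\[
X_R:=\int_Su^{q-a}\varphi^s\,d\nu ,
\]
which is finite by Lemma \ref{lem1}. As $R\to\infty$ the integrand tends
pointwise to $u^q$. By Fatou's lemma,
\begin{equation}\label{fatou}
\int_Su^q\,d\nu\le\liminf_{R\to\infty}X_R .
\end{equation}

Let $\tau$ be either $q-a$ or $q$, and put $b_i:=(\gamma_i-a)/\tau$. Then
\[
\frac{\gamma_i}{2q}\le b_i\le\frac{\gamma_i-a}{q-a}\le\frac{\gamma_i}q\le\lambda ,
\]
and so $u^{\gamma_i-a}\varphi^{s-p}\le(u^\tau\varphi^s)^{b_i}$. The exponent
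conjugate to $1/b_i$ is
\[
\frac1{1-b_i}=\kappa_i-\eps_i,\qquad\text{where}\quad
\eps_i=\begin{cases}
\dfrac{a}{q-\gamma_i}&\text{if }\tau=q-a,\\[3mm]
\dfrac{qa}{(q-\gamma_i)(q-\gamma_i+a)}&\text{if }\tau=q .
\end{cases}
\]
In both cases $0<\eps_i\le Ca$. For large $R$ we thus have $\eps_i<\eps_0$, and
since $R^a=e$, Lemma \ref{lem2} gives
$\int_Sg_i^{\kappa_i-\eps_i}d\nu\le C$. Recall that $g_i=0$ a.e.\ in $E_R$.
Applying H\"older's inequality to the right-hand side of \eqref{cacc}, we find
\begin{equation}\label{key}
X_R\le C\sum_{i=1}^2
\left(\int_{S\setminus E_R}u^\tau\varphi^s\,d\nu\right)^{b_i}
\qquad\text{for }\tau=q-a\text{ and for }\tau=q .
\end{equation}

With $\tau=q-a$, \eqref{key} gives
$X_R\le C(X_R^{b_1}+X_R^{b_2})\le C\max\{1,X_R^\lambda\}$. As $X_R$ is finite and
$\lambda<1$, it follows that $X_R\le C$. By \eqref{fatou},
$\int_Su^q\,d\nu<\infty$.

Consequently $\int_{S\setminus E_R}u^q\,d\nu\to0$ as $R\to\infty$. With $\tau=q$,
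\eqref{key} and $b_i\ge\gamma_i/(2q)$ now give $X_R\to0$. By \eqref{fatou},
$\int_Su^q\,d\nu=0$. Since $V>0$ a.e., we conclude that $u=0$ a.e.\ in $S$.
\end{proof}

\section{Proof of Corollary \ref{cor1}}\label{sec4}

\begin{proof}[Proof of Corollary \ref{cor1}]
Choose $\theta_1,\theta_2\ge1$ with $\theta_2=\theta\theta_1$, and set
$C_0:=1+\theta\alpha+\beta$. Let $R$ be large and
$0<\eps<\min\{\kappa_1,\kappa_2\}-1$. Then
$D_R\subset B_{3R}\times[0,2R^\theta]$, and a.e.\ in this set
\[
V^{1-\kappa_i+\eps}\le(fh)^{1-\kappa_i+\eps}\le CR^{C_0\eps}(fh)^{1-\kappa_i}.
\]
Bounding the powers of $t$ and $r$ by their suprema, we get
\begin{align*}
\mathcal I_1(R,\eps)&\le
CR^{(\theta_2-\theta)\kappa_1+\sigma_1+\theta\sigma_2+C_0\eps}
(\log R)^{\delta_1+\delta_2},\\
\mathcal I_2(R,\eps)&\le
CR^{(\theta_2-1)p\kappa_2+\sigma_3+\theta\sigma_4+C_0\eps}
(\log R)^{\delta_3+\delta_4}.
\end{align*}
By i) and ii) these bounds imply \eqref{hp}, and Theorem \ref{thm1} applies.
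\end{proof}

Finally, we check that Theorem \ref{thm1} covers potentials to which neither
theorem of \cite{MMP} applies.

\begin{exe}
Let $M=\mathbb R^m$, $x_0=0$, $p=2$ and $q=1+\frac2m$, so that
$\kappa_1=\kappa_2=\kappa:=1+\frac m2$. Fix $z\ne0$ and let $V:=F^{-2/m}$, where
\[
F(x):=\big(\log(e+|x|)\big)^{m/2}
+\frac{\mathbf 1_{\{|x-z|<1/2\}}}{|x-z|^m\,(\log|x-z|)^2}.
\]
Then $0<V\le1$ a.e., $V^{1-\kappa}=F$, and
$\int_{B_R}F\,dx\le CR^m(\log R)^{\kappa-1}$ for large $R$. Corollary \ref{cor1},
with $f\equiv1$, $h=V$ and $\theta=2$, shows that \textbf{HP} holds.

Now let $\theta_1,\theta_2\ge1$ be arbitrary and put
$\theta:=\theta_2/\theta_1$. For $\eps>0$, the function
$V^{1-\kappa-\eps}=F^{1+2\eps/m}$ is not integrable near $z$. For large $R$, the
set $D_R$ contains the product of a ball around $z$ with a time interval. Hence
$\mathcal I_1(R,-\eps)=\mathcal I_2(R,-\eps)=\infty$, and \textbf{HP2} fails.

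The map $(x,t)\mapsto(Rx,R^\theta t)$ sends $D_1$ onto $D_R$. Integrating over
the image of a fixed closed ball in $D_1\cap\{x\ne0,\ t>0\}$ gives, for some
$c>0$ and all large $R$,
\[
\mathcal I_1(R,0)\ge cR^{\theta_2\kappa+\frac m2(2-\theta)}(\log R)^{\kappa-1},
\qquad
\mathcal I_2(R,0)\ge cR^{2\theta_2\kappa+\theta-2}(\log R)^{\kappa-1}.
\]
By Fatou's lemma, the bounds in \textbf{HP1} would extend to $\eps=0$. They would
then force both $\theta>2$ and $\theta<2$, so \textbf{HP1} fails too.
\end{exe}

\begin{thebibliography}{99}

\bibitem{CGM} D.-E. von Criegern, G. Grillo, D. D. Monticelli,
\emph{Nonexistence of solutions to classes of parabolic inequalities in the
Riemannian setting}, arXiv:2505.00203 (2025).

\bibitem{Fujita} H. Fujita, \emph{On the blowing up of solutions of the Cauchy
problem for $u_t=\Delta u+u^{1+\alpha}$}, J. Fac. Sci. Univ. Tokyo Sect. I
\textbf{13} (1966), 109--124.

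\bibitem{GK} A. Grigor'yan, V. A. Kondratiev, \emph{On the existence of positive
solutions of semilinear elliptic inequalities on Riemannian manifolds}, in Around
the research of Vladimir Maz'ya II, Springer, New York, 2010, 203--218.

\bibitem{GS} A. Grigor'yan, Y. Sun, \emph{On nonnegative solutions of the
inequality $\Delta u+u^\sigma\le0$ on Riemannian manifolds}, Comm. Pure Appl.
Math. \textbf{67} (2014), 1336--1352.

\bibitem{MMP1} P. Mastrolia, D. D. Monticelli, F. Punzo, \emph{Nonexistence
results for elliptic differential inequalities with a potential on Riemannian
manifolds}, Calc. Var. Partial Differential Equations \textbf{54} (2015),
1345--1372.

\bibitem{MMP} P. Mastrolia, D. D. Monticelli, F. Punzo, \emph{Nonexistence of
solutions to parabolic differential inequalities with a potential on Riemannian
manifolds}, Math. Ann. \textbf{367} (2017), 929--963; arXiv:1502.07593.

\bibitem{MP} E. Mitidieri, S. I. Pohozaev, \emph{A priori estimates and the
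absence of solutions of nonlinear partial differential equations and
inequalities}, Tr. Mat. Inst. Steklova \textbf{234} (2001), 1--384.

\bibitem{QS} Y. Qin, Y. Sun, \emph{Integral volume criteria for semilinear and
quasilinear Liouville theorems on complete manifolds}, arXiv:2610.22803 (2026).

\bibitem{SXX} Y. Sun, J. Xiao, F. Xu, \emph{A sharp Liouville principle for
$\Delta_mu+u^p|\nabla u|^q\le0$ on geodesically complete noncompact Riemannian
manifolds}, Math. Ann. \textbf{384} (2022), 1309--1341.

\bibitem{WX} Y. Wang, J. Xiao, \emph{A constructive approach to positive
solutions of $\Delta_pu+f(u,\nabla u)\le0$ on Riemannian manifolds}, Ann. Inst.
H. Poincar\'e Anal. Non Lin\'eaire \textbf{33} (2016), 1497--1507.

\bibitem{Zhang} Q. S. Zhang, \emph{Blow-up results for nonlinear parabolic
equations on manifolds}, Duke Math. J. \textbf{97} (1999), 515--539.

\bibitem{Zhao} B. Zhao, \emph{On nonnegative solutions of the parabolic
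differential inequality with $(p,q)$-Laplace on Riemannian manifolds},
arXiv:2604.25723 (2026).

\end{thebibliography}
\end{document}
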